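\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newfont{\cyr}{wncyr10}
\def\Sha{\mbox{\cyr Sh}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\Zp}{\Z_p}
\newcommand{\Qp}{\Q_p}
\newcommand{\Fp}{{\bf F}_p}
\newcommand{\Qpbar}{\overline{\Q}_p}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\ve}{\varepsilon}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\loc}{loc}

\begin{document}

\title{Tate--Shafarevich Groups of Modular Jacobians in Towers of $p$-power Level}
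\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the $p$-part of the Tate--Shafarevich group of $J_0(Np^n)$ over a fixed number field as $n$ grows. We localize at a generic maximal ideal of the Hecke algebra whose strict residual Selmer group vanishes, and work modulo divisible elements. The resulting group is trivial over $\Q$ for every $n$. Over infinitely many cyclic fields of degree $p$ we give an exact formula for its order, valid for all $n$, and show that its $p$-rank is comparable to the genus. A similar formula holds over $\Q$ for modular curves with nebentypus. For each $N$, such a maximal ideal exists for all but finitely many $p$. The main step is the computation of the congruence module between forms of opposite root number at $p$.
\end{abstract}

\section{Introduction}

A good deal is known about the growth of the Tate--Shafarevich group of a fixed elliptic curve in a $\Zp$-extension. At ordinary primes it is governed by Mazur's control theorem \cite{Ma}. At supersingular primes there are the formulas of Kurihara \cite{Ku}, Perrin-Riou \cite{PR03} and Kobayashi \cite{Ko} over $\Q$, and of Iovita and Pollack \cite{IP} over fields in which $p$ splits completely. One can pose the same problem with the field fixed and the abelian variety moving in a tower of modular Jacobians. Hida \cite{Hi} has developed a control theory for the ordinary parts of the Jacobians $J_1(Np^n)$, and Agashe and Stein \cite{AS} have exhibited elements of $\Sha$ for individual factors of $J_0(N)$. However, the ordinary part of $J_0(Np^n)$ has bounded rank, while the genus grows like $p^n$. To our knowledge no growth formula has been known for the rest of this Jacobian. We prove one here.

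Let $p\geq5$ and $p\nmid N$. Let $\m$ be a maximal ideal of the Hecke algebra of residue characteristic $p$, and let $r_n$ be the dimension of the space of weight two cusp forms on $\Gamma_0(Np^n)$ belonging to $\m$. Write $\Sha_n(F)$ for the quotient of $\Sha(J_0(Np^n)/F)[p^\infty]_\m$ by its maximal divisible subgroup. Under two hypotheses on the residual representation, called (D) and (I) below, we show that $\Sha_n(\Q)=0$ for all $n$. For each power $d>1$ of $p$, we then find infinitely many cyclic fields $F$ of degree $d$ such that
$$
\ord_p\#\Sha_n(F)=(d-1)(r_2-r_1)\sum_{i=1}^{n-1}\left\lfloor\frac{p^i}{p^2-1}\right\rfloor
\qquad\text{for all } n\geq0
$$
(see Theorem \ref{thm:main}). Here $r_2>r_1$. The right side is asymptotic to $(d-1)\frac{p}{p^2-1}\,r_n$, so the constant $p/(p^2-1)$ of Kurihara's formula reappears in the level direction. There is a parallel formula over $\Q$ itself for modular curves with a nebentypus of order $d$ (see Theorem \ref{thm:overQ}).

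For every $N$ and all sufficiently large $p$, the hypotheses hold for an ideal $\m$ coming from Ramanujan's cusp form. Hence, unconditionally, the $p$-rank of $\Sha(J_0(Np^n)/F)$ is at least a constant times the genus for suitable cyclic $F$ of degree $p$ (see Corollary \ref{cor:genus}). We do not prove that the divisible subgroups vanish, and we do not obtain a formula for every $\m$ and $F$. Without (I), and for more general fields split at $p$, we show that the Selmer group still has $p$-rank comparable to the genus (see Proposition \ref{prop:anyF}).

The growth has a local source. Almost all factors of $J_0(Np^n)$ have wild additive reduction at $p$, but the sign decomposition of Burungale, Kobayashi, Nakamura and Ota \cite{BKNO} describes their local points in terms of root numbers. In section \ref{sec:control} we deduce that the points of the Jacobian over $\Qp$ are the direct sum of a plus part and a minus part. The Tate module does not split in this way, and the failure is measured by a finite module $C_n$. The use of global duality to pass from local points to Selmer groups, and the reduction to a free global module, are techniques from the theory of $\Zp$-extensions; see \cite{PR90}, \cite{Ku} and \cite[sections 3 and 5]{IP}.

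In section \ref{sec:congruence} we compute the order of $C_n$. We combine the root number with the Atkin--Lehner involution to obtain a reflection of the rational Tate module. The difference of the two degeneracy maps carries its invariants at one level onto its anti-invariants at the next, and this gives a recursion for discriminants.

Over $\Q$ the reciprocity law prevents $C_n$ from contributing to $\Sha$. In section \ref{sec:fields} we construct cyclic fields in whose direction this degeneracy disappears to first order. The construction involves only the residual representation, so one field serves for all $n$. The growth formulas are proved in section \ref{sec:growth}.

\section{Preliminaries}

Fix a prime $p\geq5$ and an integer $N\geq 1$ prime to $p$, and let $S$ be the set of primes dividing $Np$. For a number field $F$ and a finite set of primes $\Sigma\supseteq S$, let $G_{F,\Sigma}$ be the Galois group of the maximal extension of $F$ unramified outside $\Sigma$ and $\infty$. Put $G_\Sigma=G_{\Q,\Sigma}$.

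Let $W$ be an absolutely irreducible two-dimensional $\Fp$-representation of $G_S$ attached to a weight two eigenform on $\Gamma_0(Np^n)$ for some $n$. It carries a perfect alternating pairing $(\ ,\ )$ with values in $\mu_p$. The following is assumed throughout.
\begin{itemize}
\item {\bf Hypothesis D} (for decomposition groups): $H^0(\Q_v,W)=0$ for all primes $v\mid N$, and no composition factor of $W|_{G_{\Qp}}$ is an unramified character of order $1$ or $2$.
\end{itemize}
By local duality and the Euler characteristic formula, $H^i(\Q_v,W)=0$ for all $i$ whenever $v\neq p$ and $H^0(\Q_v,W)=0$. At $p$, the groups $H^0$ and $H^2$ vanish and $H^1$ has dimension two.

\subsection{Modular Jacobians}
\label{subsec:jac}

We allow two kinds of tame level $\Gamma$. The first is $\Gamma_0(N)$. The second is the group $\Gamma_B$ of matrices in $\Gamma_0(N\ell)$ whose lower right entry lies in $B$ modulo $\ell$. Here $\ell\notin S$ is a prime with $H^0(\Q_\ell,W)=0$, and $B\subseteq(\Z/\ell\Z)^\times$ is a subgroup of $p$-power index which contains $p$.

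Let $X_n/\Q$ be the modular curve of level $\Gamma\cap\Gamma_0(p^n)$ and $J_n$ its Jacobian. The operators $T_q$ and $\langle q\rangle$, for primes $q\neq p$ not dividing the tame level, act on the $p$-adic Tate module of $J_n$. Let $\m$ be the maximal ideal determined by $W$. Denote by $L_n$ the localization of the Tate module at $\m$, and by $R$ the $\Zp$-algebra generated by these operators on $L_n$. When $L_n\neq0$, this is a reduced local ring with residue field $\Fp$. By Carayol \cite{Ca},
$$
L_n\cong\rho\otimes_R M_n,
$$
where $M_n$ is an $R$-module with trivial Galois action and $\rho$ is a lift of $W$ which is free of rank two over $R$. The determinant of Frobenius at $q$ on $\rho$ is $q\langle q\rangle$. Set $r_n=\rk_{\Zp}M_n$.

The homomorphisms $R\to\Qpbar$ correspond to newforms $f$, which we say \emph{belong to} $\m$. Since $\langle p\rangle=1$, the component of $f$ at $p$ has trivial central character. Its root number $\ve(f)=\pm1$ is the Atkin--Lehner eigenvalue of $f$ at $p$, and is $1$ if the level of $f$ is prime to $p$.

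\begin{defn}
Let $\theta\in R[1/p]$ be the element with value $\ve(f)$ at each $f$. Let $L_n^\pm\subseteq L_n$ and $M_n^\pm\subseteq M_n$ be the submodules on which $\theta=\pm1$, and set
$$
C_n=M_n/(M_n^+\oplus M_n^-).
$$
\end{defn}

The group $C_n$ is finite. As $L_n\cong M_n^2$ over $R$, we have $L_n/(L_n^+\oplus L_n^-)\cong C_n^2$.

The Weil pairing is perfect on $L_n$, and Poincar\'e duality identifies $L_n$ with $H^1(X_n,\Zp)_\m$. Indeed, taking adjoints replaces $T_q$ by $\langle q\rangle^{-1}T_q$ and $f$ by its complex conjugate, which changes neither $\m$ nor $\theta$. In particular, $\theta$ is an isometry.

\begin{lemma}
\label{lemma:levels}
Let $f$ belong to $\m$, and let $p^c$ be the power of $p$ in its level. Then $c\neq1$. If $c=0$, then $p+1-a_p(f)$ is a $p$-adic unit.
\end{lemma}

\begin{proof}
If $c=1$ then $a_p(f)=\pm1$. Whenever $a_p(f)$ is a unit, $W|_{G_{\Qp}}$ has an unramified quotient on which Frobenius acts by the reduction of $a_p(f)$. Both assertions therefore follow from (D).
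\end{proof}

\subsection{Galois cohomology}

\begin{lemma}
\label{lemma:free}
Let $A$ be a local ring, finite over $\Zp$. Let $P$ be a free $A$-module of finite rank with a continuous action of $\mathcal G=G_\Sigma$ or $G_{\Q_v}$, and let $\overline P$ be its residual representation. Suppose that $H^0(\mathcal G,\overline P)=H^2(\mathcal G,\overline P)=0$. Then $H^1(\mathcal G,P)$ is free over $A$, and for every finitely generated $A$-module $Y$,
$$
H^1(\mathcal G,P\otimes Y)=H^1(\mathcal G,P)\otimes Y,\qquad
H^0(\mathcal G,P\otimes Y)=H^2(\mathcal G,P\otimes Y)=0.
$$
\end{lemma}

\begin{proof}
The vanishing follows by induction on length for finite $Y$, and then by passing to inverse limits. Hence $Y\mapsto H^1(\mathcal G,P\otimes Y)$ is an exact $A$-linear functor. Such a functor is given by tensoring with its value at $A$, and that value is flat.
\end{proof}

Write $S_n(F)=\Sel_{p^\infty}(J_n/F)_\m$, and let $\Sha_n(F)$ be the quotient of $\Sha(J_n/F)[p^\infty]_\m$ by its maximal divisible subgroup. This is also the quotient of $S_n(F)$ by its maximal divisible subgroup. With $^\vee$ denoting the Pontryagin dual, we thus have
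\begin{equation}
\label{eqn:shator}
\Sha_n(F)^\vee\cong \left(S_n(F)^\vee\right)_{\rm tors}.
\end{equation}

\subsection{Local signs}

We use the following case of the main theorem of \cite{BKNO}.

\begin{thm}[Burungale--Kobayashi--Nakamura--Ota]
\label{thm:sign}
Let $A$ be a local ring, finite and flat over $\Zp$. Let $P$ be a free $A$-module of rank two with a continuous action of $G_{\Qp}$ of cyclotomic determinant, and suppose that $H^0(\Qp,\overline P)=0$. Then $H^1(\Qp,P)$ has an $A$-basis $e_+,e_-$ with the following properties.
\begin{enumerate}
\item Both $e_+$ and $e_-$ are isotropic for the perfect symmetric Tate pairing $\langle\ ,\ \rangle_p$.
\item If a specialization of $P$ to $\Qpbar$ is de Rham with Hodge--Tate weights $0,1$ and root number $\ve$, then its Bloch--Kato subspace $H^1_f$ is spanned by $e_\ve$.
\end{enumerate}
\end{thm}

The labels in \cite{BKNO} are given by completed root numbers. For fixed Hodge--Tate weights they differ from ours by a constant sign. From now on $e_\pm$ denotes this basis for $P=\rho$.

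\section{A control theorem in the level direction}
\label{sec:control}

Let $\Sigma$ be a finite set of primes containing $p$ and the primes dividing the tame level.

\begin{thm}
\label{thm:control}
Suppose that $p$ splits completely in $F$, and that $H^0(F_v,W)=0$ for all places $v$ above $\Sigma$. Then there is an exact sequence
$$
H^1(G_{F,\Sigma},L_n)\lra\bigoplus_{v\mid p}\left(\frac{M_n}{M_n^+}\,e_+\oplus\frac{M_n}{M_n^-}\,e_-\right)\lra S_n(F)^\vee\lra H^2(G_{F,\Sigma},L_n),
$$
in which the first map is induced by restriction to the places above $p$.
\end{thm}

The proof rests on a description of the local points.

\begin{prop}
\label{prop:points}
We have $H^1(\Qp,L_n)=M_ne_+\oplus M_ne_-$. The image of the Kummer map in this group is $M_n^+e_+\oplus M_n^-e_-$.
\end{prop}

\begin{proof}
The first assertion is Lemma \ref{lemma:free}. The Kummer image spans $H^1_f(\Qp,L_n\otimes\Qp)$ by \cite[Example 3.11]{BK}. It is saturated, because the quotient by it is a summand of the Tate module of $H^1(\Qp,J_n)$. So it is enough to determine $H^1_f$ after tensoring with $\Qpbar$.

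By local--global compatibility at $p$ \cite{Sa}, the specialization of $\rho$ at a newform $g$ has root number $\ve(g)$. Theorem \ref{thm:sign} shows that the $g$-part of $H^1_f$ is the $g$-part of $M_n\otimes\Qpbar$ multiplied by $e_{\ve(g)}$. Summing over $g$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:control}]
The Cartier dual of $L_n$ is $J_n[p^\infty]_\m$. Poitou--Tate duality (see \cite[section 1.7]{Ru}) gives a sequence of the stated form. Its second term is the sum, over the places $v$ above $\Sigma$, of the quotients of $H^1(F_v,L_n)$ by the Kummer images. For $v\nmid p$ we have $H^1(F_v,W)=0$, and so $H^1(F_v,L_n)=0$. For $v\mid p$ we apply Proposition \ref{prop:points}.
\end{proof}

\section{Structure of some congruence modules}
\label{sec:congruence}

Set
$$
b=r_2-r_1,\qquad \lambda_n=\sum_{i=1}^{n-1}\left\lfloor\frac{p^i}{p^2-1}\right\rfloor .
$$
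Thus $\lambda_0=\lambda_1=\lambda_2=0$, $\lambda_3=1$, $\lambda_4=p+1$ and $\lambda_5=p^2+p+2$. This section is devoted to the following theorem, which holds for both kinds of tame level.

\begin{thm}
\label{thm:congruence}
We have $b>0$, and
\begin{enumerate}
\item $r_n=2r_0+b\,\dfrac{p^{n-1}-1}{p-1}$ for $n\geq1$;
\item $\ord_p\#C_n=b\lambda_n$ for $n\geq0$;
\item $\dim_{\Fp}C_n[p]\geq b(p-1)p^{n-4}$ for $n\geq4$.
\end{enumerate}
\end{thm}

\subsection{Degeneracy maps modulo $p$}

We regard $L_n$ as cohomology. Let $x,y:L_{n-1}\to L_n$ be the pullbacks under the maps $z\mapsto z$ and $z\mapsto pz$ of the upper half plane, and let $x^*,y^*$ be their adjoints. Then $xy=yx$, and
\begin{equation}
\label{eqn:degeneracy}
\begin{aligned}
x^*x=y^*y&=p, & y^*x&=U_p &&\text{on } L_n \text{ for } n\geq1,\\
x^*x=y^*y&=p+1, & y^*x=x^*y&=T_p &&\text{on } L_0.
\end{aligned}
\end{equation}

For $i\leq j$, let $K_{i,j}\subseteq\GL_2(\Qp)$ be the common stabilizer of the lattices $\Zp\oplus p^k\Zp$ with $i\leq k\leq j$. These lattices form a segment $[i,j]$ in the Bruhat--Tits tree. Let $\Gamma_{i,j}$ consist of the matrices in $\SL_2(\Z[1/p])\cap K_{i,j}$ which satisfy the congruences defining $\Gamma$. Then $\Gamma_{0,n}=\Gamma\cap\Gamma_0(p^n)$, and $\Gamma_{i,j}$ is conjugate to $\Gamma_{0,j-i}$ by ${\rm diag}(p^i,1)$. Since $\m$ is not Eisenstein,
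$$
H^1(\Gamma_{i,j},\Fp)_\m\cong L_{j-i}/p.
$$
In these terms $x$ and $y$ are the restrictions to $\Gamma_{0,n}$ from $\Gamma_{0,n-1}$ and from $\Gamma_{1,n}$.

\begin{lemma}
\label{lemma:exact}
The functor $V\mapsto H^1(\Gamma_{i,j},V)_\m$ is exact on smooth finite-dimensional $\Fp$-representations of $K_{i,j}$.
\end{lemma}

\begin{proof}
The group $\Gamma_{i,j}$ has a free subgroup of index dividing $12$, so $H^2(\Gamma_{i,j},V)=0$. By strong approximation, $H^0(\Gamma_{i,j},V)$ is the subspace fixed by $K_{i,j}\cap\SL_2(\Qp)$, on which $K_{i,j}$ acts through the determinant. The systems of Hecke eigenvalues there have the form $q\mapsto(1+q)q^k$. As $W$ is absolutely irreducible, $H^0(\Gamma_{i,j},V)_\m=0$.
\end{proof}

\begin{lemma}
\label{lemma:ranks}
Part (1) of Theorem \ref{thm:congruence} holds, and $b>0$.
\end{lemma}

\begin{proof}
For $n\geq1$ let $V_n$ be the space of $\Fp$-valued functions on $K_{0,1}/K_{0,n}\cong p\Z/p^n\Z$. By Shapiro's lemma, $H^1(\Gamma_{0,1},V_n)_\m=L_n/p$.

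The group $K_{0,1}$ is the semidirect product of a normal pro-$p$ subgroup and the diagonal group $\mu_{p-1}^2$. So the composition factors of $V_n$ are determined by the action of $\mu_{p-1}^2$. This group acts on $p\Z/p^n\Z$ through the ratio of the two entries. There is one fixed point, and there are $(p^{n-1}-1)/(p-1)$ isomorphic orbits of size $p-1$. Hence, in the Grothendieck group,
$$
[V_n]=[V_1]+\frac{p^{n-1}-1}{p-1}\left([V_2]-[V_1]\right).
$$
Lemma \ref{lemma:levels} gives $r_1=2r_0$, so the formula follows from Lemma \ref{lemma:exact}. Counting oldforms gives $r_2\geq3r_0$, that is, $b\geq r_0$. If $b$ were zero, all $r_n$ would vanish, contrary to the modularity of $W$.
\end{proof}

The next proof contains a form of Ihara's lemma; compare \cite[Lemma 2.5]{Wi}.

\begin{lemma}
\label{lemma:ihara}
For $n\geq1$, the map $x-y:L_{n-1}/p\to L_n/p$ is injective.
\end{lemma}

\begin{proof}
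On $L_0$ we have $(x-y)^*(x-y)=2(p+1-T_p)$, which is invertible by Lemma \ref{lemma:levels}. This settles $n=1$.

For $n\geq2$, put
$$
A_1=K_{1,n-1}/K_{0,n-1},\qquad A_2=K_{1,n-1}/K_{1,n},\qquad A=K_{1,n-1}/K_{0,n}.
$$
These are the sets of prolongations of the segment $[1,n-1]$ by one edge at the left end, at the right end, and at both ends. Thus $A=A_1\times A_2$ if $n\geq3$, and $A$ is the complement of the diagonal in ${\bf P}^1(\Fp)^2$ if $n=2$. In both cases the bipartite graph with vertices $A_1\sqcup A_2$ and edges $A$ is connected. So the sequence of function spaces
$$
0\lra\Fp\lra\Fp^{A_1}\oplus\Fp^{A_2}\lra\Fp^{A}
$$
is exact, the last map being the difference of the pullbacks.

By Lemma \ref{lemma:exact}, if $u,u'\in L_{n-1}/p$ satisfy $xu=yu'$, then $u=yv$ and $u'=xv$ for some $v\in L_{n-2}/p$. When $u=u'$ this gives $(x-y)v=0$. By induction $v=0$, and so $u=0$.
\end{proof}

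\subsection{A reflection and its discriminant}

Because $\langle p\rangle=1$, the Atkin--Lehner operator $w$ at $p$ is an isometric involution of $L_n$. It commutes with $R$, is trivial on $L_0$, and satisfies $wx=yw$. Define
$$
\sigma=\theta w .
$$
This is an isometric involution of $L_n\otimes\Qp$, and $\sigma x=y\sigma$. Let $L_n^{s}$ and $L_n^{a}$ be the sublattices of $L_n$ on which $\sigma=1$ and $\sigma=-1$. Since $p$ is odd, every $w$-stable lattice is the sum of its two $w$-eigenspaces. Therefore
\begin{equation}
\label{eqn:regroup}
L_n^\pm=(L_n^s)^{w=\pm1}\oplus(L_n^a)^{w=\mp1},\qquad L_n^+\oplus L_n^-=L_n^s\oplus L_n^a .
\end{equation}

For a lattice $P$ with a nondegenerate pairing, write $P^\sharp$ for the dual lattice in $P\otimes\Qp$. The lattices $L_n^s$ and $L_n^a$ are orthogonal complements in the unimodular lattice $L_n$. Projection to each of them gives
\begin{equation}
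\label{eqn:disc}
C_n^2\cong L_n/(L_n^s\oplus L_n^a)\cong (L_n^s)^\sharp/L_n^s\cong(L_n^a)^\sharp/L_n^a .
\end{equation}

The theory of newforms makes $\sigma$ explicit. Let $f$ belong to $\m$, let $p^c$ be the power of $p$ in its level, and put $m=n-c\geq 0$. For $v$ in the $f$-part of $L_c\otimes\Qpbar$, set
$$
v_i=x^{m-i}y^iv\qquad(0\leq i\leq m).
$$
As $f$ varies and $v$ runs through a basis of the $f$-part, these vectors form a basis of $L_n\otimes\Qpbar$. We call the span of $v_0,\dots,v_m$ a \emph{block}. Since $wv=\ve(f)v$, we have
\begin{equation}
\label{eqn:reverse}
\sigma v_i=v_{m-i}.
\end{equation}
For $n\geq1$, the usual formulas for $U_p$ on the forms $p^if(p^iz)$ read
\begin{equation}
\label{eqn:Up}
U_pv_i=pv_{i-1}\quad(i\geq1),\qquad
U_pv_0=\begin{cases}0&c\geq2,\\ a_p(f)v_0-v_1&c=0.\end{cases}
\end{equation}

\begin{prop}
\label{prop:shift}
For $n\geq1$, the map $x-y$ is an isomorphism from $L_{n-1}^s$ onto $L_n^a$.
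\end{prop}

\begin{proof}
An antisymmetric polynomial in two variables is uniquely the product of their difference and a symmetric polynomial. By (\ref{eqn:reverse}), the assertion therefore holds after tensoring with $\Qp$. By Lemma \ref{lemma:ihara}, an element of $L_{n-1}\otimes\Qp$ whose image under $x-y$ lies in $L_n$ is itself in $L_{n-1}$.
\end{proof}

Put $D=(x-y)^*(x-y)$. This is an endomorphism of each $L_n$, and it commutes with $\sigma$.

\begin{lemma}
\label{lemma:det}
For $n\geq0$, we have $\ord_p\det(D|L_n^s)=\rk L_n^s-2r_0$.
\end{lemma}

\begin{proof}
For $n=0$ both sides are zero. Let $n\geq1$. From (\ref{eqn:degeneracy}) and $y=\sigma x\sigma$ we obtain
$$
D=2p-U_p-\sigma U_p\sigma,
$$
so $D$ preserves each block. The $\sigma$-invariants of a block have dimension $h=\lfloor m/2\rfloor+1$. They have the two bases
$$
u_k=v_k+v_{k+1}+\dots+v_{m-k},\qquad s_k=v_k+v_{m-k}\qquad(0\leq k<h),
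$$
and the change of basis has determinant $1$ or $2$. By (\ref{eqn:Up}) and telescoping,
$$
Du_k=p(s_k-s_{k-1})\qquad(1\leq k<h).
$$

If $c\geq2$, then $Du_0=ps_0$, and the determinant is $p^h$ times a unit. If $c=0$, then
$$
Du_0=(p-a_p(f))s_0+v_1+v_{m-1}.
$$
For $m=1$ this equals $(p+1-a_p(f))s_0$. For $m\geq2$ it equals $(p+1-a_p(f))s_0+p^{-1}Du_1$. By Lemma \ref{lemma:levels}, the determinant is then $p^{h-1}$ times a unit. There are $2r_0$ blocks with $c=0$ and none with $c=1$, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:congruence}]
Only (2) and (3) remain. Write $2k_n=\rk L_n^a$. By Proposition \ref{prop:shift}, $L_n^a$ is isometric to $L_{n-1}^s$ equipped with the pairing $\langle u,Du'\rangle$. We compare discriminants using (\ref{eqn:disc}) and Lemma \ref{lemma:det}, and find
\begin{equation}
\label{eqn:recursion}
\ord_p\#C_n=\ord_p\#C_{n-1}+k_n-r_0\qquad(n\geq1).
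\end{equation}
The same proposition gives $k_n+k_{n-1}=r_{n-1}$, and $k_0=0$. For $n\geq2$,
$$
\left\lfloor\frac{p^{n-1}}{p^2-1}\right\rfloor+\left\lfloor\frac{p^{n-2}}{p^2-1}\right\rfloor=\frac{p^{n-2}-1}{p-1}.
$$
Part (1) and induction therefore give $k_n-r_0=b\lfloor p^{n-1}/(p^2-1)\rfloor$ for $n\geq1$. Since $C_0=0$, summing (\ref{eqn:recursion}) proves (2).

Now let $n\geq4$, and let $P\subseteq L_{n-1}^s$ be the saturated sublattice spanned by the blocks with $c=n-1$. By (1),
$$
\rk P=2(r_{n-1}-2r_{n-2}+r_{n-3})=2b(p-1)p^{n-4}.
$$
On $P$ we have $U_p=0$, and so $D=2p$. Hence $x-y$ embeds $P/p$ in the radical of the pairing on $L_n^a/p$. The dimension of that radical is the $p$-rank of $(L_n^a)^\sharp/L_n^a\cong C_n^2$. This proves (3).
\end{proof}

\subsection{Diamond operators}

The following complement is needed only for Theorem \ref{thm:overQ}. Suppose that $\Gamma=\Gamma_B$, and let $\Delta=(\Z/\ell\Z)^\times/B$ act by diamond operators. A superscript $0$ marks the objects of tame level $\Gamma_0(N\ell)$.

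\begin{prop}
\label{prop:diamond}
The modules $M_n$, $M_n^\pm$ and $M_n/M_n^\pm$ are free over $\Zp[\Delta]$. Moreover, $b=\#\Delta\cdot b^0$, and $(C_n)_\Delta\cong C_n^0$ as abelian groups.
\end{prop}

\begin{proof}
It is enough to prove the corresponding statements for $L_n\cong M_n^2$. Regard finite $\Fp[\Delta]$-modules as coefficient modules for $\Gamma_0(N\ell p^n)$. Their composition factors are trivial, so the proof of Lemma \ref{lemma:exact} applies to them. Applying this to $\Fp[\Delta]$ shows that $\rk L_n=\#\Delta\cdot\rk L_n^0$ and that the trace identifies $(L_n/p)_\Delta$ with $L_n^0/p$. By Nakayama's lemma, $L_n$ is free over $\Zp[\Delta]$ and $(L_n)_\Delta=L_n^0$. This also gives the formula for $b$.

The module $L_0^s=L_0$ is free. If $L_{n-1}^s$ is free, then so is $L_n^a$ by Proposition \ref{prop:shift}. Hence $L_n/L_n^s\cong\Hom(L_n^a,\Zp)$ is free, and so is $L_n^s$. By induction and (\ref{eqn:regroup}), the modules $L_n^\pm$ are free, as are $L_n/L_n^\pm\cong\Hom(L_n^\mp,\Zp)$.

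In particular $(L_n/L_n^\pm)_\Delta$ has no torsion. The image of $L_n^\pm$ in $L_n^0$ is therefore saturated, and so equals $(L_n^0)^\pm$. This proves the last assertion.
\end{proof}

\section{Construction of the cyclic fields}
\label{sec:fields}

We now add a global assumption.
\begin{itemize}
\item {\bf Hypothesis I} (for image and injectivity):
\begin{enumerate}
\item The image of $G_S$ in $\GL(W)$ contains $\SL_2(\Fp)$.
\item The map $\loc_p:H^1(G_S,W)\to H^1(\Qp,W)$ is injective.
\end{enumerate}
\end{itemize}

\begin{lemma}
\label{lemma:global}
Assume (I). Let $\Sigma\supseteq S$ be a finite set with $H^0(\Q_v,W)=0$ for all $v\in\Sigma$. Then $H^2(G_\Sigma,W)=0$, and $H^1(G_\Sigma,W)=H^1(G_S,W)$ has dimension one.
\end{lemma}

\begin{proof}
We have $H^1(\Q_v,W)=0$ for $v\in\Sigma-\{p\}$, so the two groups $H^1$ agree. The local groups $H^2$ vanish at all $v\in\Sigma$. By Poitou--Tate duality, $H^2(G_\Sigma,W)$ is then dual to the kernel of $\loc_p$, which is zero. Since $W$ is odd, the global Euler characteristic formula gives the dimension.
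\end{proof}

Fix a power $d>1$ of $p$. For a prime $\ell\equiv1\pmod d$ outside $S$, let $F_\ell$ be the subfield of $\Q(\mu_\ell)$ of degree $d$. Put $\Sigma=S\cup\{\ell\}$ and $G=\Gal(F_\ell/\Q)$. Choose a generator $\gamma$ of $G$ and set $t=\gamma-1$. The group $G_\Sigma$ acts on the ring $\Fp[G]/t^2$ by multiplication through $G$.

\begin{defn}
The prime $\ell$ is \emph{admissible} for $d$ if the following hold.
\begin{enumerate}
\item Every prime in $S$ splits completely in $F_\ell$.
\item Frobenius at $\ell$ acts on $W$ by $-1$.
\item Let $\tilde z\in H^1(G_\Sigma,W\otimes\Fp[G]/t^2)$ have nonzero reduction modulo $t$. Using (1), write $\loc_p\tilde z=z_p+tz_p'$ with $z_p,z_p'\in H^1(\Qp,W)$. Then $\langle z_p',z_p\rangle_p\neq0$.
\end{enumerate}
\end{defn}

Condition (3) is the nonvanishing of a residual height pairing of the kind introduced by Mazur and Tate \cite{MT}. For the use of Chebotarev's theorem to control Selmer groups over cyclic fields, compare \cite{MR}.

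\begin{prop}
\label{prop:cheb}
Assume (I). The primes admissible for $d$ contain a set of positive density.
\end{prop}

\begin{proof}
Let $K=\Q(\mu_d,v^{1/d}:v\in S)$. This is a solvable Galois extension of $\Q$ unramified outside $S$. Since $\SL_2(\Fp)$ is perfect, some $g_0\in G_{K,S}$ acts on $W$ by $-1$. Choose a cocycle $z$ representing a generator of $H^1(G_S,W)$. After changing it by a coboundary we may assume that $z(g_0)=0$.

The class of $z\cup z$ in $H^2(G_S,\mu_p)={\rm Br}(\Z[1/Np])[p]$ is locally trivial away from $p$, and so is zero. Choose a continuous cochain $h:G_S\to\mu_p$ with coboundary $\partial h=z\cup z$. Writing $\mu_p$ additively, we have
\begin{equation}
\label{eqn:h}
h(gg')=h(g)+h(g')-(z(g),gz(g'))\qquad(g,g'\in G_{K,S}).
\end{equation}

\medskip\noindent
{\bf Claim:} There is $g\in G_{K,S}$ which acts on $W$ by $-1$ and satisfies $z(g)=0$ and $h(g)\neq0$.

\medskip\noindent
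The image of $g_0$ in $\Gal(K(W)/\Q)$ is central and acts by $-1$, so $H^1(\Gal(K(W)/\Q),W)=0$. Hence $z$ restricts to a nonzero equivariant homomorphism $G_{K(W),S}\to W$, which is surjective because $W$ is irreducible. Choose $g_1,g_2\in G_{K(W),S}$ with $(z(g_1),z(g_2))\neq0$, and put $g_3=(g_2g_1)^{-1}g_1g_2$. Then $z(g_3)=0$, and (\ref{eqn:h}) gives
$$
h(g_3)=h(g_1g_2)-h(g_2g_1)=-2(z(g_1),z(g_2))\neq0 .
$$
Also $z(g_0g_3)=0$ and $h(g_0g_3)=h(g_0)+h(g_3)$. So one of $g_0$ and $g_0g_3$ satisfies the claim.

\medskip
Take a finite Galois extension of $\Q$, unramified outside $S$ and containing $K(W)$, through whose Galois group $z$ and $h$ factor. Let $\ell\notin S$ be a prime having the image of $g$ as a Frobenius element there. Such primes have positive density. They split completely in $K$, so $\ell\equiv1\pmod d$ and every $v\in S$ is a $d$-th power modulo $\ell$. Thus (1) and (2) hold. On a suitable decomposition group at $\ell$, the cocycle $z$ is identically zero and $h$ is a nonzero unramified homomorphism.

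To prove (3), let $\psi:G_\Sigma\to G\to\Fp$ be the character with $\psi(\gamma)=1$. By Lemma \ref{lemma:global}, after scaling we may represent $\tilde z$ by a cocycle $z+tz'$. The cocycle condition says that $\partial z'=-\psi\cup z$. It follows that
$$
\xi=z'\cup z-\psi\cup h
$$
is a $2$-cocycle on $G_\Sigma$ with values in $\mu_p$.

At $v\in S$ the character $\psi$ vanishes, so $z'$ is a cocycle there and $\xi=z'\cup z$. Its invariant is $\langle z_p',z_p\rangle_p$ for $v=p$. It is zero for $v\mid N$, because $H^1(\Q_v,W)=0$. At $\ell$ we have $\xi=-\psi\cup h$. This has nonzero invariant, since $\psi$ is ramified and $h$ is unramified and nonzero. The invariants of $\xi$ at the primes of $\Sigma$ sum to zero, and (3) follows.
\end{proof}

\section{Growth of Tate--Shafarevich groups}
\label{sec:growth}

\subsection{Exact formulas}

In this subsection we assume (D) and (I), and $\ell$ is admissible for $d$.

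\begin{thm}
\label{thm:main}
Let $J_n=J_0(Np^n)$ and $F=F_\ell$. For all $n\geq0$:
\begin{enumerate}
\item $\Sha_n(\Q)=0$, and $S_n(F)$ has the same corank as $S_n(\Q)$;
\item $\Sha_n(F)\cong C_n^{\,d-1}$ as abelian groups;
\item $\ord_p\#\Sha_n(F)=(d-1)\,b\,\lambda_n$.
\end{enumerate}
For $n\geq4$, the $p$-rank of $\Sha_n(F)$ is at least $(d-1)\,b\,(p-1)p^{n-4}$.
\end{thm}

\begin{thm}
\label{thm:overQ}
Let $B$ be the group of $d$-th powers in $(\Z/\ell\Z)^\times$, and let $J_n$ be the Jacobian of level $\Gamma_B\cap\Gamma_0(p^n)$. Let $b^0>0$ be the value of $r_2-r_1$ for the tame level $\Gamma_0(N\ell)$. Then for all $n\geq0$,
$$
\ord_p\#\Sha_n(\Q)=(d-1)\,b^0\,\lambda_n .
$$
For $n\geq4$, the $p$-rank of $\Sha_n(\Q)$ is at least $b^0(p-1)p^{n-4}$.
\end{thm}

We prove the two theorems together, and may assume that $L_n\neq0$. In the setting of Theorem \ref{thm:main}, let $\kappa:G\to R^\times$ be trivial. In the setting of Theorem \ref{thm:overQ}, identify $G$ with $\Delta$, and let $\kappa(g)$ be the diamond operator of the unique square root of $g$. In both cases $\rho_0=\rho\otimes\kappa^{-1}$ is a lift of $W$ with cyclotomic determinant, and $\rho_0=\rho$ on $G_{\Qp}$.

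Let $\Lambda=R[G]$, a local ring on which $G_\Sigma$ acts by multiplication through $G$. Since $p$ splits in $F_\ell$,
$$
H^1(\Qp,\rho_0\otimes_R\Lambda)=\Lambda e_+\oplus\Lambda e_- .
$$

\begin{prop}
\label{prop:generator}
The $\Lambda$-module $H^1(G_\Sigma,\rho_0\otimes_R\Lambda)$ is free of rank one. There are a generator ${\bf z}$, a sign $\eta$ and a unit $u\in\Lambda^\times$ such that
$$
\loc_p{\bf z}=e_\eta+ut\,e_{-\eta}.
$$
\end{prop}

\begin{proof}
Freeness follows from Lemmas \ref{lemma:free} and \ref{lemma:global}. By (I), one of the two local coordinates of a generator is a unit. So we may choose $\bf z$ and $\eta$ with $\loc_p{\bf z}=e_\eta+\beta e_{-\eta}$ for some $\beta\in\Lambda$.

Let ${\bf z}_0\in H^1(G_\Sigma,\rho_0)$ and $\beta_0\in R$ be the reductions modulo $t$. The local cohomology of $\rho_0$ vanishes at the primes of $\Sigma-\{p\}$. The reciprocity law therefore gives
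$$
0=\langle\loc_p{\bf z}_0,\loc_p{\bf z}_0\rangle_p=2\beta_0\langle e_+,e_-\rangle_p .
$$
As the pairing is perfect, $\langle e_+,e_-\rangle_p$ is a unit. Hence $\beta=ut$ for some $u\in\Lambda$.

Now reduce $\bf z$ modulo $t^2$ and the maximal ideal of $R$. We obtain a class $\tilde z$ with $z_p=\bar e_\eta$ and $z_p'=\bar u\,\bar e_{-\eta}$, where bars denote residues. Admissibility gives $\bar u\neq0$.
\end{proof}

\begin{lemma}
\label{lemma:torsion}
Let $M$ be a finitely generated $\Zp[G]$-module with a submodule $M'\oplus M''$ of finite index, and let $C$ be the quotient. Suppose that $M'$ and $P=M/M''$ are free over $\Zp[G]$. Then there is an exact sequence
$$
0\lra tC\lra M/(M''+tM')\lra P/tP\lra0,
$$
in which $tC$ is the torsion subgroup. Moreover, $tC$ has $C/(p,t)C$ as a quotient.
\end{lemma}

\begin{proof}
Regard $M'$ as a submodule of $P$, so that $C=P/M'$. The middle term is $P/tM'$. It is an extension of the free $\Zp$-module $P/tP$ by the finite group $tP/tM'$.

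The map $M'/tM'\to P/tP$ is injective, since it is a map of free $\Zp$-modules which becomes an isomorphism over $\Qp$. So $tP\cap M'=tM'$, and $tP/tM'\cong tC$.

The kernel of $t$ on $P$ is $\nu P$, where $\nu=\sum_{g\in G}g$. Hence also $tP/tM'\cong C/\nu C$. The last assertion follows because $\nu\in(p,t)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:overQ}]
We first treat the base field $\Q$. Let $M=M_n$, regarded as a $\Lambda$-module through $\kappa$, and let $M^\pm=M_n^\pm$. Then $L_n=(\rho_0\otimes_R\Lambda)\otimes_\Lambda M$. By Lemma \ref{lemma:free}, its global $H^2$ vanishes and its global $H^1$ is $M{\bf z}$. Theorem \ref{thm:control} and Proposition \ref{prop:generator} identify the dual Selmer group with the cokernel of
$$
M\lra M/M^{\eta}\oplus M/M^{-\eta},\qquad v\longmapsto(v,utv).
$$
The first component is surjective with kernel $M^\eta$, and $uM^\eta=M^\eta$. So this cokernel is
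\begin{equation}
\label{eqn:selmer}
M/(M^{-\eta}+tM^\eta).
\end{equation}

Next consider $J_0(Np^n)$ over $F=F_\ell$. For $v$ above $\Sigma$ we have $H^0(F_v,W)=0$, because a $p$-group acting on a nonzero $\Fp$-space has a nonzero fixed vector. So Theorem \ref{thm:control} applies. By Shapiro's lemma, the cohomology of $L_n$ over $F$ is that of $(\rho_0\otimes_R\Lambda)\otimes_\Lambda M_n[G]$ over $\Q$. The sum of the local terms at $p$ is the local term for $\Qp$ tensored with $\Zp[G]$. Hence $S_n(F)^\vee$ is again given by (\ref{eqn:selmer}), now with $M=M_n[G]$ and $M^\pm=M_n^\pm[G]$.

For $J_0(Np^n)$ over $\Q$, the element $t$ acts as zero. Thus $S_n(\Q)^\vee\cong M_n/M_n^{-\eta}$, which has no torsion. Over $F$, Lemma \ref{lemma:torsion} gives
$$
0\lra t\cdot C_n[G]\lra S_n(F)^\vee\lra M_n/M_n^{-\eta}\lra0,
$$
and $t\cdot C_n[G]\cong C_n^{\,d-1}$. Theorem \ref{thm:main} now follows from (\ref{eqn:shator}) and Theorem \ref{thm:congruence}.

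In the setting of Theorem \ref{thm:overQ}, Proposition \ref{prop:diamond} allows us to apply Lemma \ref{lemma:torsion} to $M=M_n$. We obtain $\Sha_n(\Q)^\vee\cong tC_n$. Since $C_n/tC_n\cong C_n^0$ and $b=db^0$,
$$
\ord_p\#(tC_n)=\ord_p\#C_n-\ord_p\#C_n^0=(d-1)\,b^0\,\lambda_n .
$$
Finally, $tC_n$ has $C_n^0/p$ as a quotient, and Theorem \ref{thm:congruence} bounds the dimension of this space from below.
\end{proof}

\subsection{Consequences}

We now verify the hypotheses in two families. In the presence of (D), a class in the kernel of $\loc_p$ is trivial at every prime of $S$ and unramified elsewhere. Therefore part (2) of (I) holds whenever $W$ is the reduction of a lattice $T$ whose Bloch--Kato Selmer group in $H^1(\Q,T\otimes\Qp/\Zp)$ is zero and which is unramified outside $S$.

\begin{lemma}
\label{lemma:examples}
A representation $W$ satisfying (D) and (I) exists in each of the following cases:
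\begin{enumerate}
\item $N$ is arbitrary and $p$ is sufficiently large in terms of $N$;
\item $N=17$ and $p\geq5$ with $p\neq17$, or $N=11$ and $p=17$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $g=\sum\tau(n)q^n$ be the cusp form of weight $12$ and level one. Let $W$ be the twist of its mod $p$ representation by $\omega^{-5}$, where $\omega$ is the mod $p$ cyclotomic character. For large $p$ the image contains $\SL_2(\Fp)$ by \cite{SD}. The form $g$ is congruent to a weight two eigenform of level $p$ whose character is the Teichm\"uller lift of $\omega^{10}$ (see \cite[section 2]{Ri}). Twisting shows that $W$ arises in weight two on $\Gamma_0(p^2)$.

For large $p$, the restriction of $W$ to $G_{\Qp}$ either is irreducible or has the inertial characters $\omega^6$ and $\omega^{-5}$ (see \cite[Theorems 2.5 and 2.6]{Ed}). For $v\mid N$, the determinant of $1-{\rm Frob}_v$ on $W$ is $v^{-5}(v^6+v^5-\tau(v))$. The integer in parentheses is nonzero because $|\tau(v)|\leq2v^{11/2}$. So (D) holds for large $p$.

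Since $g$ is positive on the imaginary axis, $L(g,6)\neq0$. Kato \cite[Theorem 14.2]{Ka} proves that if the central value of a newform is nonzero, then the Selmer groups of the lattices in its central twist vanish for all but finitely many $p$. This gives (I).

For (2), take $W=E[p]$ with $E=X_0(N)$. These two curves have rank zero and trivial Tate--Shafarevich group (see \cite{Mi}), and their mod $p$ representations are surjective for the stated $p$ (see \cite[section 5]{Se}). Thus (I) holds.

Both curves have split multiplicative reduction at $N$, with $4$ components for $N=17$ and $5$ for $N=11$. The prime $p$ divides neither this number nor $N-1$, so $E(\Q_N)[p]=0$. For $N=17$ the rational point of order $4$ gives $a_p\equiv p+1\pmod4$. Together with Hasse's bound this excludes $a_p\equiv\pm1\pmod p$. For $N=11$ we have $a_{17}=-2$. Thus (D) holds.
\end{proof}

\begin{cor}
\label{cor:genus}
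Let $N$ and $p$ be as in Lemma \ref{lemma:examples}. There are a constant $c>0$ and infinitely many cyclic fields $F$ of degree $p$ such that
$$
\dim_{\Fp}\Sha(J_0(Np^n)/F)[p]\ \geq\ c\cdot\dim J_0(Np^n)\qquad\text{for all } n\geq4 .
$$
There are also infinitely many tame levels $\Gamma_B$ for which the same inequality holds for $J_n$ over $\Q$, with $c$ depending on the tame level.
\end{cor}

\begin{proof}
Combine Proposition \ref{prop:cheb} with Theorems \ref{thm:main} and \ref{thm:overQ}. The group $\Sha_n$ is isomorphic to a direct summand of $\Sha[p^\infty]$, and the genus of $X_n$ is $O(p^n)$.
\end{proof}

\subsection{Other base fields}

We end with a lower bound that requires neither (I) nor a special choice of field.

\begin{prop}
\label{prop:anyF}
Let $J_n=J_0(Np^n)$ and assume (D). Let $F$ be a number field in which $p$ splits completely and such that $H^0(F_v,W)=0$ for all $v\mid N$. Then for $n\geq4$,
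$$
\dim_{\Fp}\Sel_p(J_n/F)\ \geq\ [F:\Q]\cdot b\,(p-1)p^{n-4}.
$$
\end{prop}

\begin{proof}
Let $Y$ be the intersection of $M_n^+/p$ and $M_n^-/p$ inside $M_n/p$. It is an $R$-module of the same dimension as $C_n[p]$, and $\rho\otimes_RY$ is a Galois submodule of $J_n[p]_\m$. Since $H^0(F,W)=0$, the group $H^1(G_{F,S},\rho\otimes_RY)$ injects into $H^1(F,J_n[p])$.

Its elements are unramified outside $S$ and trivial at the places dividing $N$. At $v\mid p$ they lie in $Ye_+\oplus Ye_-$, which is contained in the Kummer image by Proposition \ref{prop:points}. So they belong to the Selmer group. All composition factors of $\rho\otimes_RY$ as a $G_S$-module are isomorphic to $W$, and the global Euler characteristic formula gives
$$
\dim_{\Fp}H^1(G_{F,S},\rho\otimes_RY)\geq[F:\Q]\cdot\dim_{\Fp}Y .
$$
Theorem \ref{thm:congruence} completes the proof.
\end{proof}

\end{document}
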